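\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Index Formula]{A Short Proof of the Index Formula
for a Non-Fredholm Model Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

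\begin{abstract}
Let $\{A(t)\}_{t\in\R}$ be a path of self-adjoint operators in a Hilbert space $\cH$ with
asymptotes $A_\pm$, and consider $\bs D=d/dt+\bs A$ in $L^2(\R;\cH)$. Carey, Gesztesy,
Levitina, and Sukochev expressed the spectral shift function of
$(\bs D\bs D^*,\bs D^*\bs D)$, and with it the Witten index of $\bs D$, through the spectral
shift function of $(A_+,A_-)$, for a class of paths that includes first-order differential
operators on the line.

We give a short proof of both formulas which does not presuppose the trace class case.
The path is averaged over its translates. An anticommutation relation shows that this
leaves the regularized index unchanged, and long averages reduce the computation to
constant coefficients. Three of the seven original hypotheses are not needed.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

A Dirac-type operator on a non-compact space often fails to be Fredholm, and the Witten
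index then takes the place of the Fredholm index. For the model operator considered here,
the Witten index is determined by the asymptotes of the coefficient. The existing proofs of
this fact are long, and this paper offers a short one.

Let $A(t)=A_-+B(t)$, $t\in\R$, be self-adjoint operators in a Hilbert space $\cH$, where
$B(t)$ is bounded and runs from $0$ at $t=-\infty$ to $B_+$ at $t=+\infty$. Put
$A_+=A_-+B_+$ and, in $L^2(\R;\cH)$,
\begin{equation}\label{1.1}
\bs D=\frac{d}{dt}+\bs A,\qquad \bs H_1=\bs D^*\bs D,\qquad \bs H_2=\bs D\bs D^*,
\end{equation}
where $(\bs Af)(t)=A(t)f(t)$. The resolvent regularized Witten index \cite{BGGSS}, \cite{GS}
is
\begin{equation}\label{1.2}
W_r(\bs D)=\lim_{\mu\downarrow0}\,\mu\tr\big((\bs H_1+\mu)^{-1}-(\bs H_2+\mu)^{-1}\big),
\end{equation}
provided the limit exists. We are concerned with Pushnitski's relation between two spectral
shift functions,
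\begin{equation}\label{1.3}
\xi(\lambda;\bs H_2,\bs H_1)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}
\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}}\quad\text{for a.e.\ }\lambda>0,
\end{equation}
and with the resulting index formula
\begin{equation}\label{1.4}
W_r(\bs D)=\xi_L(0_+;\bs H_2,\bs H_1)=\big[\xi_L(0_+;A_+,A_-)+\xi_L(0_-;A_+,A_-)\big]/2.
\end{equation}
Here $\xi_L(0_\pm)$ denotes one-sided Lebesgue values, and those on the right are assumed to
exist. These formulas extend the theorem ``index equals spectral flow'' \cite{RS} beyond
discrete spectra and beyond Fredholm operators.

The trace formula behind \eqref{1.3} goes back to Callias \cite{Ca} for $\dim\cH<\infty$; see
also \cite{BGGSS}. Pushnitski \cite{Pu} proved \eqref{1.3} for trace class perturbations,
using matrix Jost solutions and two approximation steps. A second proof of that case, by a
Jost--Pais reduction of Fredholm determinants, is in \cite{CGPST1}. Relatively trace class
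perturbations were treated with double operator integrals in \cite{GLMST}, and \eqref{1.4}
was obtained for them in \cite{CGPST2}. Carey, Gesztesy, Levitina, and Sukochev
\cite[Theorems~4.1 and~5.4]{CGLS} then reached relatively Hilbert--Schmidt perturbations.
They take the trace class case as known and pass to the limit along a regularization of
$B(t)$, with the help of modified Fredholm determinants. The extension to higher Schatten
classes in \cite{CLPS} also rests on the trace class case. Recently F\"urst and Kevo
\cite{FK} gave a proof independent of \cite{Pu}, by a long heat kernel analysis that admits
unbounded perturbations.

\emph{We prove \eqref{1.3} and \eqref{1.4} directly, under a subset of the hypotheses of
\cite{CGLS}.} Apart from textbook operator theory, the proof of these two formulas uses only
Krein's existence theorem for spectral shift functions. It involves no Jost solutions,
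determinants, double operator integrals, or heat kernels. We do not treat the higher Schatten
classes of \cite{CLPS} or the unbounded perturbations of \cite{GLMST} and \cite{FK}.

Several of the ideas are borrowed. The closest precedent is the work of Carey, Grosse, and
Kaad \cite{CGK}, who derive a related trace formula from the invariance of a regularized index
(cf.\ \cite{CK}) and an adiabatic limit. The invariance principle is due to Gesztesy and Simon
\cite{GS}, and we prove the case we need with the anticommutation relation of Avron, Seiler,
and Simon \cite{ASS}. The regularization of $B(t)$, and the normalization of
$\xi(\,\cdot\,;A_+,A_-)$ it induces, come from \cite{CGLS}. We also use the spectral averaging
formula of Birman and Solomyak \cite{BS}. The simplification comes from two further steps.
The adiabatic limit is taken by averaging over translates, which reduces it to dominated
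convergence. In addition, one elementary estimate, Lemma~\ref{l3.4}, replaces the description
of $\dom(\bs H_j)$ used in \cite{CGLS}.

\section{The Plan of the Proof}\label{s2}

For large $\kappa>0$ we regard
$\Phi(B)=\tr\big((\bs H_1+\kappa^2)^{-1}-(\bs H_2+\kappa^2)^{-1}\big)$ as a function of the
path $B(\cdot)$.

$\mathbf{I}$. One can write $\Phi(B)$ as an integral over $t$ of a density which is
translation covariant, depends continuously on the path, and is explicit for constant paths
(Lemma~\ref{l3.5}).

$\mathbf{II}$. Adding an integrable trace class family to the path does not change $\Phi$
(Lemma~\ref{l3.6}).

$\mathbf{III}$. If $B'(\cdot)$ is integrable in trace norm, step $\mathbf{II}$ lets us replace
$B(t)$ by $\int_0^1B(t-sL)\,ds$. Near $t=sL$, and for large $L$, the new path is close to the
constant $sB_+$. Step $\mathbf{I}$ then gives
\[
\Phi(B)=\frac12\int_0^1\tr\big(B_+((A_-+sB_+)^2+\kappa^2)^{-3/2}\big)\,ds
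=\frac12\int_\R\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\nu^2+\kappa^2)^{3/2}}.
\]

$\mathbf{IV}$. The continuity in step $\mathbf{I}$ carries the equality of the outer terms
over to the general case. Formulas \eqref{1.3} and \eqref{1.4} follow by Fubini's theorem.

\smallskip

{\bf Notation.} We write $\cB_1$ for the trace class, $\|\cdot\|_1$ for its norm, and
$\|\cdot\|$ for vector and operator norms. We abbreviate $L^2=L^2(\R;\cH)$ and
$W^{1,2}=W^{1,2}(\R;\cH)$. Operators in $L^2$ are printed in boldface. In particular, an
operator $C$ or a family $C(\cdot)$ in $\cH$ induces the operator $\bs C$ acting pointwise in
$t$. Operators in $L^2$ act diagonally in $L^2\oplus L^2$.

We use two standard facts, both proved by finite rank approximation. Let $C_k\to C$ in
$\cB_1$. If bounded operators converge strongly, $S_k\to S$ and $T_k\to T$, then
$S_kC_kT_k^*\to SCT^*$ in $\cB_1$. If $S_k\to S$ weakly, then $\tr(C_kS_k)\to\tr(CS)$.
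The facts on spectral shift functions that we need are stated in Appendix~\ref{sA}.

\section{The Setting and the Basic Lemmas}\label{s3}

\begin{hypothesis}\label{h3.1}
Let $\cH$ be a complex separable Hilbert space. \\
$(i)$ The operator $A_-$ is self-adjoint in $\cH$. We put $X=(A_-^2+1)^{-1/2}$. \\
$(ii)$ The operators $B(t)$, $t\in\R$, are bounded, self-adjoint, and continuously
differentiable in norm, with $\|B'(\cdot)\|\in L^1(\R)\cap L^\infty(\R)$ and
$\lim_{t\to-\infty}\|B(t)\|=0$. \\
$(iii)$ The operators $K(t)=XB'(t)X$ are trace class and $\int_\R\|K(t)\|_1\,dt<\infty$.
\end{hypothesis}

\begin{remark}\label{r3.2}
These are conditions $(i)$, $(ii)$, $(iv)$, and the case $n=1$ of $(vii)$ in
\cite[Hypothesis~3.10]{CGLS}, with the conventions of that paper. We omit its two
Hilbert--Schmidt conditions $(iii)$ and $(vi)$, and its condition $(v)$ that $\bs A_-\bs B$ be
relatively bounded with respect to $-d^2/dt^2+\bs A_-^2$. \hfill$\diamond$
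\end{remark}

Hypothesis \ref{h3.1} is assumed from now on. The norm limit $B_+=\lim_{t\to\infty}B(t)$
exists, and we set $A(t)=A_-+B(t)$, $A_+=A_-+B_+$, and
\[
M=\sup_{t\in\R}\max\big(\|B(t)\|,\|B'(t)\|\big)<\infty.
\]
A norm continuous family of trace class operators is measurable as a $\cB_1$-valued function,
being a pointwise limit of its finite-dimensional compressions. Thus
$XB(t)X=\int_{-\infty}^tK(t')\,dt'$ and $K_+=XB_+X$ are trace class.

We begin with the pair $(A_+,A_-)$. Following \cite{CGLS}, put
\[
\chi_n=n(A_-^2+n^2)^{-1/2},\qquad B_n(t)=\chi_nB(t)\chi_n,\qquad B_{+,n}=\chi_nB_+\chi_n,
\qquad n\in\mathbb N.
\]
Then $\|\chi_n\|\leq1$, $\chi_n\to I$ strongly, and $\|X^{-1}\chi_n\|\leq n$. Hence
\begin{equation}\label{3.1}
\int_\R\|B_n'(t)\|_1\,dt<\infty,\qquad B_{+,n}\in\cB_1,\qquad
XB_{+,n}X=\chi_nK_+\chi_n\to K_+\ \text{in }\cB_1.
\end{equation}
Let $\xi_n=\xi(\,\cdot\,;A_-+B_{+,n},A_-)\in L^1(\R)$ be Krein's spectral shift function.

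\begin{lemma}\label{l3.3}
The sequence $\xi_n$ converges in $L^1\big(\R;(\nu^2+1)^{-1}d\nu\big)$. Its limit, denoted by
$\xi(\,\cdot\,;A_+,A_-)$, is a spectral shift function for $(A_+,A_-)$, that is, it satisfies
\eqref{A.1} for this pair.
\end{lemma}

The additive constant in $\xi(\,\cdot\,;A_+,A_-)$ is fixed by the same limit in \cite{CGLS},
so this is the function appearing there.

\begin{proof}
For a self-adjoint operator $C$ with $\|C\|\leq M$ and $z\in\C\setminus\R$, let
\[
T(C,z)=X^{-1}(A_-+C-z)^{-1}=X^{-1}(A_--z)^{-1}\big[I-C(A_-+C-z)^{-1}\big].
\]
Then $\|T(C,i)\|\leq1+M$, and strong convergence of $C$ implies strong convergence of $T(C,z)$
and of its adjoint. Suppose $C_0,C_1$ are two such operators with trace class difference, and
put $C_s=C_0+s(C_1-C_0)$. For $g\in C_0(\R)$, formula \eqref{A.2} gives
\begin{multline}\label{3.2}
\int_\R\frac{g(\nu)\,\xi(\nu;A_-+C_1,A_-+C_0)}{\nu^2+1}\,d\nu\\
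=\int_0^1\tr\big(X(C_1-C_0)X\,T(C_s,i)\,g(A_-+C_s)\,T(C_s,i)^*\big)\,ds.
\end{multline}
Take $C_1=B_{+,n}$ and $C_0=B_{+,m}$. The spectral shift function on the left is then
$\xi_n-\xi_m$, so its weighted $L^1$-norm is at most
$(1+M)^2\|X(B_{+,n}-B_{+,m})X\|_1$. By \eqref{3.1}, the sequence $\xi_n$ is Cauchy. Moreover,
\begin{equation}\label{3.3}
(A_-+C-z)^{-1}-(A_--z)^{-1}=-T(C,\bar z)^*\,(XCX)\,T(0,z).
\end{equation}
For $C=B_{+,n}$ this converges in $\cB_1$ to the same expression with $C=B_+$. Hence
\eqref{A.1} survives the limit.
\end{proof}

To study $(\bs H_2,\bs H_1)$ we let the path vary. Let $\cV$ be the set of all norm
continuously differentiable families $V(\cdot)$ of bounded self-adjoint operators with
$\|V(t)\|\leq M$ and $\|V'(t)\|\leq M$ for all $t$. It contains $B$, $B_n$, their translates
and averages of translates, and the constant paths $sB_+$ and $sB_{+,n}$, $s\in[0,1]$.
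We fix $\kappa>2M$, and $c$ denotes constants depending only on $M$ and $\kappa$.

The self-adjoint operators $\bs P=-i\,d/dt$ and $\bs A_-$ commute, so $i\bs P+\bs A_-$ is
normal on $W^{1,2}\cap\dom(\bs A_-)$. For $V\in\cV$, the operator
$\bs D_V=i\bs P+\bs A_-+\bs V$ is therefore closed on this domain, and
$\bs D_V^*=-i\bs P+\bs A_-+\bs V$ has the same domain. Put
\[
\bs H_{1,V}=\bs D_V^*\bs D_V,\qquad \bs H_{2,V}=\bs D_V\bs D_V^*,\qquad
\bs R_{j,V}=(\bs H_{j,V}+\kappa^2)^{-1}.
\]
For $V=B$ these are the operators \eqref{1.1}. For $u\in\dom(\bs D_V)$ one has
$\operatorname{Re}(u',\bs A_-u)=0$ by the spectral theorem and
$2\operatorname{Re}(u',\bs Vu)=-(u,\bs V'u)$ by integration by parts. So the quadratic form of
$\bs H_{j,V}$ is
\begin{equation}\label{3.4}
\|u'\|^2+\|(\bs A_-+\bs V)u\|^2+(-1)^j(u,\bs V'u),\qquad j=1,2.
\end{equation}
As $\bs V'$ is bounded, $\bs H_{2,V}=\bs H_{1,V}+2\bs V'$, and hence
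\begin{equation}\label{3.5}
\bs R_{1,V}-\bs R_{2,V}=2\bs R_{1,V}\bs V'\bs R_{2,V}.
\end{equation}

In $L^2\oplus L^2$ we introduce the self-adjoint operators
\[
\cD_V=\begin{pmatrix}0&\bs D_V^*\\ \bs D_V&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}I&0\\ 0&-I\end{pmatrix},
\]
and the resolvent $\cR_V=(\cD_V-i\kappa)^{-1}$. Since $\cD_V^2=\bs H_{1,V}\oplus\bs H_{2,V}$,
the diagonal blocks of $\cR_V$ are $i\kappa\bs R_{1,V}$ and $i\kappa\bs R_{2,V}$. Furthermore,
for $V,\wti V\in\cV$,
\begin{equation}\label{3.6}
\cR_V\cR_V^*=\bs R_{1,V}\oplus\bs R_{2,V},\qquad
\cR_V-\cR_{\wti V}=\cR_V\,\Sigma(\wti{\bs V}-\bs V)\,\cR_{\wti V}.
\end{equation}

Finally, let $\bs N=(\bs P^2+1)^{-1/2}$, which maps $L^2$ isometrically onto $W^{1,2}$, and
define $e_t\colon L^2\to\cH$ by $e_tf=(\bs Nf)(t)$. Then $\|e_t\|\leq1$ and
$\|e_t-e_{t'}\|\leq|t-t'|^{1/2}$. If $C(\cdot)$ is bounded, norm continuous, and
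$\int_\R\|C(t)\|_1\,dt<\infty$, then
\begin{equation}\label{3.7}
\bs N\bs C\bs N=\int_\R e_t^*\,C(t)\,e_t\,dt\in\cB_1,
\end{equation}
because both sides have the same sesquilinear form and the integral converges in $\cB_1$.

The following estimate gains one derivative in $t$ and one power of $A_-$ at the same time.
It does not require $V(t)$ to preserve $\dom(A_-)$.

\begin{lemma}\label{l3.4}
For $V\in\cV$ one has $\|\bs N^{-1}\cR_V\|\leq c$, $\|\bs N^{-1}\cR_V^*\|\leq c$, and
\begin{equation}\label{3.8}
\bs R_{j,V}=\bs N\bs X\bs Y_{j,V}\quad\text{with}\quad\|\bs Y_{j,V}\|\leq c,\qquad j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\cD_0u\|^2=\|\bs Pu\|^2+\|\bs A_-u\|^2$ and $\cD_0=\cD_V-\Sigma\bs V$. This gives
the first two bounds, and also $\|\bs X^{-1}\cR_0\|\leq c$. Since $V$ and $V'$ are bounded by
$M$, the operator $\bs V$ has norm at most $2M$ in $W^{1,2}$. Consequently,
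\[
\mathcal Z=\bs N^{-1}(I-\Sigma\bs V\cR_V)\cR_V^*
\]
satisfies $\|\mathcal Z\|\leq c$. By \eqref{3.6}, $\cR_V=\cR_0(I-\Sigma\bs V\cR_V)$. As
$\cR_0$ commutes with $\bs N$,
\[
\bs R_{1,V}\oplus\bs R_{2,V}=\cR_V\cR_V^*=\cR_0\bs N\mathcal Z
=\bs N\bs X(\bs X^{-1}\cR_0)\mathcal Z.\qedhere
\]
\end{proof}

The operators $\bs Y_{j,V}$ are unique, since $\bs N\bs X$ is injective. We use them to
define bounded operators in $\cH$,
\[
G_V(t)=e_t\,\bs Y_{2,V}\bs Y_{1,V}^*\,e_t^*,\qquad t\in\R.
\]
Thus $XG_V(t)X$ is the integral kernel of $\bs R_{2,V}\bs R_{1,V}$ at the point $(t,t)$.

\begin{lemma}\label{l3.5}
Let $V\in\cV$. \\
$(i)$ The family $G_V(\cdot)$ is norm continuous, $\|G_V(t)\|\leq c$, and
$G_V(t+a)=G_{V(\cdot+a)}(t)$ for $a,t\in\R$. \\
$(ii)$ If $\int_\R\|XV'(t)X\|_1\,dt<\infty$, then $\bs R_{1,V}-\bs R_{2,V}\in\cB_1$ and
\begin{equation}\label{3.9}
\Phi(V):=\tr(\bs R_{1,V}-\bs R_{2,V})=2\int_\R\tr\big(XV'(t)X\,G_V(t)\big)\,dt.
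\end{equation}
$(iii)$ If $V_k\in\cV$ and $V_k(t)\to V(t)$ strongly for every $t$, then
$G_{V_k}(t)\to G_V(t)$ weakly for every $t$. \\
$(iv)$ If $V(t)\equiv C$ is constant, then
$XG_V(t)X=\frac14\big((A_-+C)^2+\kappa^2\big)^{-3/2}$.
\end{lemma}

\begin{proof}
$(i)$ This follows from \eqref{3.8}, the properties of $e_t$, and the fact that translations
commute with $\bs N$ and $\bs X$.

$(ii)$ By \eqref{3.5} and \eqref{3.8},
$\bs R_{1,V}-\bs R_{2,V}=2\bs Y_{1,V}^*\,\bs N(\bs X\bs V'\bs X)\bs N\,\bs Y_{2,V}$. Insert
\eqref{3.7} and use cyclicity of the trace.

$(iii)$ By dominated convergence $\bs V_k\to\bs V$ strongly. By \eqref{3.6},
$\cR_{V_k}\to\cR_V$ strongly, and hence so do the diagonal blocks. Now
$\bs R_{j,V_k}=\bs Y_{j,V_k}^*\bs X\bs N$, the range of $\bs X\bs N$ is dense, and
$\|\bs Y_{j,V_k}\|\leq c$. Therefore $\bs Y_{j,V_k}^*\to\bs Y_{j,V}^*$ strongly. It remains to
note that $(h,G_V(t)h')=(\bs Y_{2,V}^*e_t^*h,\bs Y_{1,V}^*e_t^*h')$.

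$(iv)$ Put $\Omega=((A_-+C)^2+\kappa^2)^{1/2}$. Both $\bs R_{j,V}$ equal
$(\bs P^2+\bs\Omega^2)^{-1}$, so
\[
Xe_t\bs Y_{j,V}f=(\bs R_{j,V}f)(t)=\int_\R(2\Omega)^{-1}e^{-|t-t'|\Omega}f(t')\,dt'.
\]
Hence $XG_V(t)X=\int_\R(2\Omega)^{-2}e^{-2|\tau|\Omega}\,d\tau=\frac14\Omega^{-3}$.
\end{proof}

The last lemma is a case of the invariance principle of \cite{GS}. Its proof uses the
anticommutation relation for pairs of projections from \cite{ASS}.

\begin{lemma}\label{l3.6}
Let $V,\wti V\in\cV$ satisfy the assumption of Lemma \ref{l3.5}\,$(ii)$, and suppose that
$\int_\R\|V(t)-\wti V(t)\|_1\,dt<\infty$. Then $\Phi(V)=\Phi(\wti V)$.
\end{lemma}

\begin{proof}
Since $\Gamma\cD_V\Gamma=-\cD_V$, the unitary operator
\[
Q_V=\Gamma(\cD_V+i\kappa)(\cD_V-i\kappa)^{-1}=\Gamma(I+2i\kappa\cR_V)
\]
satisfies $Q_V^2=I$. By \eqref{3.6}, \eqref{3.7}, and Lemma \ref{l3.4}, the difference
$\Delta=Q_V-Q_{\wti V}$ is trace class, and $\|\Delta\|\leq4M/\kappa<2$. Thus
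$S=Q_V+Q_{\wti V}=2Q_V-\Delta$ is boundedly invertible. From $Q_V^2=Q_{\wti V}^2$ we get
$S\Delta=-\Delta S$, so
\[
\tr(\Delta)=\tr(S\Delta S^{-1})=-\tr(\Delta),
\]
and $\tr(\Delta)=0$. On the other hand, summing the traces of the diagonal blocks gives
$\tr(\Delta)=-2\kappa^2\big[\Phi(V)-\Phi(\wti V)\big]$.
\end{proof}

\section{From $\xi(\,\cdot\,;A_+,A_-)$ to $\xi(\,\cdot\,;H_2,H_1)$}\label{s4}

Lemma \ref{l3.5}\,$(ii)$ shows that the resolvent difference of $\bs H_1$ and $\bs H_2$ is
trace class at $z=-\kappa^2$, and hence at every $z\in\C\setminus[0,\infty)$. So
$\xi(\,\cdot\,;\bs H_2,\bs H_1)$ exists, normalized to vanish on $(-\infty,0)$. All fractional
powers below are principal branches.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h3.1}. Then for $z\in\C\setminus[0,\infty)$,
\begin{equation}\label{4.1}
\tr\big((\bs H_1-z)^{-1}-(\bs H_2-z)^{-1}\big)
=\frac12\int_\R\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\nu^2-z)^{3/2}}.
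\end{equation}
\end{theorem}

\begin{proof}
By analyticity it suffices to take $z=-\kappa^2$ with $\kappa>2M$. The left-hand side is then
$\Phi(B)$.

Fix $n$ and write $V=B_n$, $V_+=B_{+,n}$. For $L>0$ define $V^L\in\cV$ by
\[
V^L(t)=\int_0^1V(t-sL)\,ds.
\]
Since $V(t)-V^L(t)=\int_0^1\int_0^{sL}V'(t-a)\,da\,ds$, we obtain from \eqref{3.1} that
\[
\int_\R\|V(t)-V^L(t)\|_1\,dt\leq\frac L2\int_\R\|V'(t)\|_1\,dt<\infty.
\]
Also $\int_\R\|(V^L)'(t)\|_1\,dt\leq\int_\R\|V'(t)\|_1\,dt$. So $\Phi(V)=\Phi(V^L)$ by
Lemma \ref{l3.6}. Next we use \eqref{3.9}, substitute $t+sL$ for $t$, and apply
Lemma \ref{l3.5}\,$(i)$:
\begin{align*}
\Phi(V)&=2\int_0^1\!\int_\R\tr\big(XV'(t-sL)X\,G_{V^L}(t)\big)\,dt\,ds\\
&=2\int_0^1\!\int_\R\tr\big(XV'(t)X\,G_{V^L(\cdot+sL)}(t)\big)\,dt\,ds.
\end{align*}
The last integrand is bounded by $c\|V'(t)\|_1$. For fixed $s$ and $t$,
\[
V^L(t+sL)=\int_0^1V\big(t+(s-r)L\big)\,dr\longrightarrow sV_+\quad\text{as }L\to\infty,
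\]
because the integrand tends to $V_+$ for $r<s$ and to $0$ for $r>s$. We let $L\to\infty$,
using dominated convergence, Lemma \ref{l3.5}\,$(iii)$, $(iv)$, and $\int_\R V'(t)\,dt=V_+$.
Together with \eqref{A.2}, this gives
\begin{equation}\label{4.2}
\Phi(B_n)=\frac12\int_0^1\tr\big(V_+((A_-+sV_+)^2+\kappa^2)^{-3/2}\big)\,ds
=\frac12\int_\R\frac{\xi_n(\nu)\,d\nu}{(\nu^2+\kappa^2)^{3/2}}.
\end{equation}

Now let $n\to\infty$. By Lemma \ref{l3.3}, the right-hand side of \eqref{4.2} tends to that of
\eqref{4.1}. By \eqref{3.9}, Lemma \ref{l3.5}\,$(iii)$, and dominated convergence with majorant
$c\|K(t)\|_1$,
\[
\Phi(B_n)=2\int_\R\tr\big(\chi_nK(t)\chi_n\,G_{B_n}(t)\big)\,dt\longrightarrow\Phi(B).\qedhere
\]
\end{proof}

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h3.1}. Then \eqref{1.3} holds, the integral converging absolutely for
a.e.\ $\lambda>0$. Moreover, for $z,z_0\in\C\setminus[0,\infty)$,
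\begin{multline}\label{4.3}
\int_0^\infty\xi(\lambda;\bs H_2,\bs H_1)\big[(\lambda-z)^{-1}-(\lambda-z_0)^{-1}\big]\,d\lambda\\
=\int_\R\xi(\nu;A_+,A_-)\big[(\nu^2-z)^{-1/2}-(\nu^2-z_0)^{-1/2}\big]\,d\nu.
\end{multline}
\end{theorem}

\begin{proof}
By \eqref{4.1} and \eqref{A.1},
\begin{equation}\label{4.4}
\int_0^\infty\frac{\xi(\lambda;\bs H_2,\bs H_1)\,d\lambda}{(\lambda-z)^2}
=\frac12\int_\R\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\nu^2-z)^{3/2}}.
\end{equation}
Integration from $z_0$ to $z$ yields \eqref{4.3}. Let $\eta(\lambda)$ be the right-hand side of
\eqref{1.3} for $\lambda>0$, and $\eta(\lambda)=0$ for $\lambda<0$. We use the beta integral
\[
\frac1\pi\int_{\nu^2}^\infty\frac{d\lambda}{(\lambda-\nu^2)^{1/2}(\lambda-z)^2}
=\frac12(\nu^2-z)^{-3/2}.
\]
With $z=-1$, Tonelli's theorem shows that the integral defining $\eta$ converges absolutely
a.e.\ and that $\eta\in L^1\big(\R;(\lambda^2+1)^{-1}d\lambda\big)$. By Fubini's theorem,
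\eqref{4.4} also holds with $\eta$ in place of $\xi(\,\cdot\,;\bs H_2,\bs H_1)$. By
Appendix \ref{sA}\,$(c)$, the two functions differ by a constant, and both vanish on
$(-\infty,0)$.
\end{proof}

\section{The Witten and Fredholm Indices}\label{s5}

We call $0$ a right (left) Lebesgue point of $f$, with value $f_L(0_+)$ (respectively
$f_L(0_-)$), if $\int_0^h|f(\pm\nu)-f_L(0_\pm)|\,d\nu=o(h)$ as $h\downarrow0$. For the
Fredholm case we quote the following consistency theorem \cite{BGGSS}, \cite{GS}: if $T$ is a
densely defined, closed Fredholm operator and $(T^*T+1)^{-1}-(TT^*+1)^{-1}\in\cB_1$, then
$W_r(T)$ exists and equals $\ind(T)$.

\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h3.1}. \\
$(i)$ If $0$ is a right and a left Lebesgue point of $\xi(\,\cdot\,;A_+,A_-)$, then it is a
right Lebesgue point of $\xi(\,\cdot\,;\bs H_2,\bs H_1)$, the Witten index $W_r(\bs D)$ exists,
and \eqref{1.4} holds. \\
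$(ii)$ If $0\in\rho(A_+)\cap\rho(A_-)$, then $\bs D$ is Fredholm, $\xi(\,\cdot\,;A_+,A_-)$ is
constant near $0$, and
\[
\ind(\bs D)=W_r(\bs D)=\xi(0;A_+,A_-).
\]
\end{theorem}

\begin{proof}
$(i)$ Let $m_\pm=\xi_L(0_\pm;A_+,A_-)$ and $m=(m_++m_-)/2$, and put
$r(\nu)=\xi(\nu;A_+,A_-)-m_\pm$ for $\pm\nu>0$. The kernel in \eqref{1.3} has mass $1/2$ on each
side of $0$. Hence \eqref{1.3} and Tonelli's theorem give, as $h\downarrow0$,
\[
F(h):=\int_0^h|\xi(\lambda;\bs H_2,\bs H_1)-m|\,d\lambda
\leq\frac2\pi\int_{-h^{1/2}}^{h^{1/2}}|r(\nu)|\,(h-\nu^2)^{1/2}\,d\nu=o(h).
\]
So $\xi_L(0_+;\bs H_2,\bs H_1)=m$. By \eqref{A.1}, the expression under the limit in
\eqref{1.2} differs from $m$ by at most
\[
\mu\int_0^\infty\frac{|\xi(\lambda;\bs H_2,\bs H_1)-m|}{(\lambda+\mu)^2}\,d\lambda
=2\mu\int_0^\infty\frac{F(h)\,dh}{(h+\mu)^3}<\infty.
\]
Given $\varepsilon>0$, choose $\delta>0$ with $F(h)\leq\varepsilon h$ on $[0,\delta]$. That
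interval contributes at most $\varepsilon$ to the right-hand side, and its complement
contributes $O(\mu)$. Thus $W_r(\bs D)=m$.

$(ii)$ For the pair $(A_+,A_-)$, the left-hand side of \eqref{A.1} is analytic near $0$. So
$\xi(\,\cdot\,;A_+,A_-)$ is constant near $0$ by Appendix \ref{sA}\,$(c)$. In view of $(i)$ and
the consistency theorem, it remains to show that $\bs D$ is Fredholm. We adapt the argument of
\cite{Pu}.

Choose $a>0$ with $A_\pm^2\geq a$, and put $w(\nu)=\max(a-\nu^2,0)$ and $C(t)=w(A(t))$. Then
$A(t)^2+C(t)\geq a$. The family $C(\cdot)$ is norm continuous and tends to $w(A_\pm)=0$ as
$t\to\pm\infty$. By \eqref{3.3}, $A(t)$ and $A_-$ have compact resolvent difference, so
$C(t)=w(A(t))-w(A_-)$ is compact. It follows that $C(\cdot)$ is a uniform limit of continuous,
compactly supported families of finite matrices. By \eqref{3.7}, $\bs N\bs C\bs N$ is compact.

Let $\bs E$ be the spectral projection of $\bs H_j$ for $[0,a/2]$. By \eqref{3.8},
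$\bs E=\bs N\bs X\bs Y$ with $\bs Y$ bounded, so $\bs E\bs C\bs E$ and
$\bs E\bs B'\bs E=\bs Y^*\bs N\bs K\bs N\bs Y$ are compact. The form \eqref{3.4} gives
\[
(a/2)\bs E\leq\bs E\big(\bs C-(-1)^j\bs B'\big)\bs E,
\]
and hence $\bs E$ has finite rank. Thus $0$ lies in the essential spectrum of neither $\bs H_1$
nor $\bs H_2$, which means that $\bs D$ is Fredholm.
\end{proof}

By Remark \ref{r3.2}, Theorems \ref{t4.2} and \ref{t5.1} contain Theorems 4.1 and 5.4 of
\cite{CGLS}, respectively.

\section{An Example in $1+1$ Dimensions}\label{s6}

We return to the example of \cite{CGLPSZ} and \cite[Section~6]{CGLS}, now with no smoothness
assumption on the potential. In $\cH=L^2(\R;dx)$ let
\[
A_-=-i\frac{d}{dx},\qquad B(t)=\theta(t)\phi,
\]
where $\phi\in L^1(\R)\cap L^\infty(\R)$ and $\theta\in C^1(\R)$ are real-valued,
$\theta'\in L^1(\R)\cap L^\infty(\R)$, $\theta(-\infty)=0$, and $\theta(+\infty)=1$. Since
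$|\phi|^{1/2}X$ is Hilbert--Schmidt, Hypothesis \ref{h3.1} holds. If $\phi$ has a jump, then
$\phi$ does not preserve $\dom(A_-)$ and condition $(v)$ of \cite[Hypothesis~3.10]{CGLS} fails.

Put $A_s=A_-+s\phi$. Taking $C_0=0$ and $C_1=B_{+,n}$ in \eqref{3.2} and letting $n\to\infty$,
we find for $g\in C_0(\R)$ that
\[
\int_\R\frac{g(\nu)\,\xi(\nu;A_+,A_-)}{\nu^2+1}\,d\nu
=\int_0^1\tr\big(g(A_s)(A_s+i)^{-1}\phi\,(A_s-i)^{-1}\big)\,ds.
\]
Multiplication by $\exp\big({-is}\int_0^x\phi(y)\,dy\big)$ conjugates $A_-$ into $A_s$ and
commutes with $\phi$. So the trace does not depend on $s$, and at $s=0$ the Fourier transform
evaluates it as $(2\pi)^{-1}\int_\R\phi(x)\,dx\int_\R g(\nu)(\nu^2+1)^{-1}d\nu$. Therefore
$\xi(\,\cdot\,;A_+,A_-)$ is constant, and Theorems \ref{t4.2} and \ref{t5.1} give
\[
W_r(\bs D)=\xi(\lambda;\bs H_2,\bs H_1)=\xi(\nu;A_+,A_-)=\frac1{2\pi}\int_\R\phi(x)\,dx
\]
for a.e.\ $\lambda>0$ and a.e.\ $\nu\in\R$.

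\appendix

\section{Background on Spectral Shift Functions}\label{sA}

Let $S_1,S_2$ be self-adjoint operators with trace class resolvent difference. A spectral shift
function for $(S_2,S_1)$ is a real-valued function in $L^1\big(\R;(\nu^2+1)^{-1}d\nu\big)$ such
that
\begin{equation}\label{A.1}
\tr\big((S_1-z)^{-1}-(S_2-z)^{-1}\big)=\int_\R\frac{\xi(\nu;S_2,S_1)\,d\nu}{(\nu-z)^2},
\qquad z\in\C\setminus\R.
\end{equation}
We use four classical facts. The first two are due to Krein; see \cite[Chapter~8]{Ya}.

\smallskip
\noindent $(a)$ If $S_2=S_1+C$ with $C=C^*\in\cB_1$, there is exactly one spectral shift
function in $L^1(\R)$. By uniqueness, it is additive under successive trace class
perturbations.

\smallskip
\noindent $(b)$ If $S_1,S_2\geq0$, there is exactly one spectral shift function vanishing on
$(-\infty,0)$. For this function \eqref{A.1} holds for all $z\in\C\setminus[0,\infty)$.

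\smallskip
\noindent $(c)$ Let $\sigma$ be a real measure with $\int_\R(\nu^2+1)^{-1}d|\sigma|(\nu)<\infty$.
Suppose that $\int_\R(\nu-z)^{-2}d\sigma(\nu)$, $z\in\C\setminus\R$, extends to a function
analytic near an open interval $J\subseteq\R$. Then $\sigma$ is a constant multiple of Lebesgue
measure on $J$. Indeed, the primitive
$\int_\R[(\nu-z)^{-1}-\nu(\nu^2+1)^{-1}]\,d\sigma(\nu)$ then has a constant jump across $J$,
and by Stieltjes inversion this jump is $2\pi i\sigma$.

\smallskip
\noindent $(d)$ In case $(a)$, the Birman--Solomyak formula \cite{BS} states that
\begin{equation}\label{A.2}
\int_\R f(\nu)\,\xi(\nu;S_1+C,S_1)\,d\nu=\int_0^1\tr\big(Cf(S_1+sC)\big)\,ds
\end{equation}
for all $f$ in $C_0(\R)$, the space of continuous functions vanishing at infinity. To see this,
write the right-hand side as $\int_\R f\,d\sigma$ with a finite real measure $\sigma$. Since
\[
\frac{d}{ds}\tr\big((S_1-z)^{-1}-(S_1+sC-z)^{-1}\big)=\tr\big(C(S_1+sC-z)^{-2}\big),
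\]
\eqref{A.1} gives \eqref{A.2} for $f(\nu)=(\nu-z)^{-2}$. By $(c)$, the finite measure
$\sigma-\xi\,d\nu$ is a multiple of Lebesgue measure on $\R$, and so it is zero.
For versions of \eqref{A.2} beyond trace class perturbations, such as the one used in
Section~\ref{s6}, see \cite{AS}.

\end{document}
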